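\documentclass[aps,prb,preprint]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rms}{\mathrm{rms}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Shell-breaking radius on the hyperbolic plane without single-mode projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the radius at which weak angle-dependent disorder destroys the ring-shaped eigenstates of a radial random potential on the hyperbolic plane. For curvature radius $a$ and disorder amplitude $\varepsilon$, the value $2a\ln(1/\varepsilon)+O(1)$ was recently predicted by projecting onto one narrow, spectrally isolated radial mode. We prove this law for the full two-dimensional operator on the infinite plane. The angular disorder is Gaussian, the radial disorder has any strength, and no narrow-shell or spectral-gap condition is imposed. Breaking is measured by the probability that a shell with nonzero arc wave number survives one revolution. With $\lambda=\varepsilon^2a\sinh(r_0/a)$ for a shell at radius $r_0$, this probability is at least $1-C\lambda$ for all but an arbitrarily small fraction of shells, and at most $C\lambda^{-p}$ for every shell, with $p>0$. The width of the crossover is therefore bounded as $\varepsilon\to0$. We also obtain the leading correction to the shell with a controlled remainder. It shows that transfer to any other open radial mode coupled to the shell is of the same order as backscattering. In the presence of such a mode, the projection does not become exact at weak disorder.
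\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In a one-dimensional conductor, weak disorder of amplitude $\varepsilon$ localizes waves over a length of order $\varepsilon^{-2}$~\cite{Anderson1958,KramerMacKinnon1993}. A ring much shorter than this length retains its angular harmonics, and a much longer ring does not. The two regimes can be distinguished by comparing the scattering rate with the level spacing, in the spirit of the Thouless criterion~\cite{EdwardsThouless1972}.

On a negatively curved surface, circles lengthen exponentially with their radius. The consequences for localization have been examined numerically on hyperbolic lattices~\cite{Chen2024,Li2024} and by field theory in the continuum~\cite{Curtis2025,Altland2026}. Absolutely continuous spectrum has been proved on a hyperbolic square lattice~\cite{BeckerOltman2026}. Shima~\cite{Shima2026} considered a different ensemble, in which a radial random potential creates ring-shaped eigenstates, or shells, and a weak angle-dependent potential perturbs them. Projecting onto one radial mode and equating the circumference with the localization length of the resulting ring gave the shell-breaking radius $r_*=2a\ln(1/\varepsilon)+O(1)$.

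That derivation assumes a shell much narrower than the curvature radius $a$ and a gap separating its radial mode from the others. The projection was tested numerically on a finite annulus. On the infinite plane, however, the radial spectrum is dense. A radial mode of lower energy can also be brought into resonance by giving it more angular momentum, and the number of available channels grows exponentially outward. The projected calculation does not control these channels.

Here we keep all of them. Let $\mathcal P$ be the probability that a shell at radius $r_0$ survives one revolution under the full Hamiltonian. We prove that its disorder average obeys
\begin{equation}
 1-C\lambda\leq\avg{\mathcal P}\leq C\lambda^{-p},
 \qquad \lambda=\varepsilon^2a\sinh(r_0/a),
 \label{eq:main}
\end{equation}
with constants independent of $\varepsilon$ and $r_0$. The upper bound holds for every shell. The lower bound holds outside an arbitrarily small fraction of them. Neither bound loses a logarithm of $\varepsilon$, so together they fix $r_*$ up to an additive constant. The lower bound follows from a Born series whose damping increases with the order. The upper bound is nonperturbative and follows from a random stretching of the angular coordinate.

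Section~\ref{sec:model} defines the model and the observables, and Sec.~\ref{sec:radial} supplies the radial estimates. Sections~\ref{sec:inner} and \ref{sec:outer} prove the two halves of Eq.~\eqref{eq:main}. Section~\ref{sec:law} draws the consequences for $r_*$ and for the projection. Section~\ref{sec:comparison} places the methods among earlier work, and Sec.~\ref{sec:discussion} states what remains open. The appendices prove four lemmas.

\section{Model and shell observables}
\label{sec:model}

\subsection{Geometry and disorder}

The metric is $\dd r^2+S^2(r)\dd\theta^2$, with $S(r)=a\sinh(r/a)$. We set $\hbar=2M=1$, where $M$ is the mass, and measure lengths in radial-disorder cells. The Hamiltonian is
\begin{equation}
 H=H_0+\varepsilon V_\perp,\qquad H_0=-\Delta+V_r,\qquad 0<\varepsilon\leq1.
\end{equation}
On ring $j$, defined by $j\leq r<j+1$, the radial potential equals $\omega_j$. The $\omega_j$ are independent and uniform in $[-W_r/2,W_r/2]$, and $W_r>0$ is arbitrary. The perturbation is the independent Gaussian field
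\begin{equation}
 V_\perp(x)=\int\varphi_y(x)\,\dd B(y),\qquad \varphi_y(x)=\varphi(d(x,y)).
\end{equation}
Here $B$ is white noise with respect to area and $d$ is geodesic distance. The profile $\varphi\geq0$ is Lipschitz, is positive at zero, and vanishes beyond a distance $\ell_\perp$. The field is thus stationary in physical arc length, as in Ref.~\cite{Shima2026}. We write $\avg{\cdot}$ for the average over $B$ at fixed $V_r$, and $\avg{\cdot}_r$ for the average over $V_r$.

Almost surely $V_\perp=O(\sqrt{1+r})$, so $H$ is essentially self-adjoint on smooth functions of compact support~\cite{BMS2002}. In the proofs we switch off the noise outside a large centered disk, which makes $V_\perp$ almost surely bounded. All estimates are uniform in the radius of this disk and pass to the infinite plane by strong resolvent convergence.

\subsection{Shells and their survival}

Fix positive constants $E_{\max}$, $\kappa$, $\gamma_0$, and $A$. Let $r_0\geq1$ be an integer, and put
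\begin{equation}
 S_0=S(r_0),\qquad \eta=1/S_0,\qquad \lambda=\varepsilon^2S_0 .
\end{equation}
A \emph{shell at radius $r_0$} is a normalized eigenfunction $\psi=u(r)\e^{\ii m\theta}/\sqrt{2\pi S(r)}$ of $H_0$, with eigenvalue $E$, such that
\begin{equation}
 E\leq E_{\max},\qquad |m|\geq\kappa S_0,\qquad
 \int_0^\infty\e^{\gamma_0|r-r_0|}|u|^2\,\dd r\leq A .
 \label{eq:shell}
\end{equation}
The second condition keeps the arc wave number away from zero, as does the fixed angular energy in Ref.~\cite{Shima2026}. The rate $\gamma_0$ may be arbitrarily small, so a shell may be much wider than $a$.

The operator $H$ need not have normalizable eigenstates whose participation ratio could be measured. We therefore use the survival probability
\begin{equation}
 \mathcal P(T)=\frac1T\int_0^\infty\e^{-t/T}\bigl|(\psi,\e^{-\ii tH}\psi)\bigr|^2\dd t
 =\iint\frac{\dd\mu(E')\,\dd\mu(E'')}{1+T^2(E'-E'')^2},
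 \label{eq:survival}
\end{equation}
where $\mu$ is the spectral measure of $H$ in the state $\psi$. It is nonincreasing in $T$ and is unaffected by a shift of the energy. The angular velocity of a shell is of order $1/S_0$. Thus $S_0$ is the revolution time and $\eta$ is the level spacing along the shell, both up to constant factors. In Eq.~\eqref{eq:main}, $\mathcal P=\mathcal P(S_0)$.

We also use the dressed shell
\begin{equation}
 \Psi=-\ii\eta\,(H-E-\ii\eta)^{-1}\psi .
\end{equation}
It obeys $\Vert(H-E)\Psi\Vert=\eta\Vert\Psi-\psi\Vert\leq\eta$, so it is stationary at the resolution of the level spacing.

\subsection{Conventions}

Constants $C,c>0$ may depend on $a$, $W_r$, $\varphi$, the constants in Eq.~\eqref{eq:shell}, and the threshold $K$ introduced below. They never depend on $\varepsilon$ or $r_0$. We write $f\asymp g$ if $cg\leq f\leq Cg$.

Ring $j$ is divided into $n_j=\lceil S(j+1)\rceil$ congruent polar cells $b$, each of bounded diameter and of area $\asymp1$. The indicators of rings and cells are $1_j$ and $1_b$. The weight $w$ equals $w_j=1+|j-r_0|$ on ring $j$, and $w_b$ is its value on $b$. The Hilbert--Schmidt norm is $\Vert\cdot\Vert_\HS$, and $R(z)=(H_0-z)^{-1}$.

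We use the spectral averaging inequality~\cite{CombesHislop1994}. For self-adjoint $H'$, bounded $U\geq0$, and any Borel set $I$, it states that
\begin{equation}
 \int_{-\infty}^{\infty}\bigl(U^{1/2}v,\,1_I(H'+sU)\,U^{1/2}v\bigr)\,\dd s\leq|I|\,\Vert v\Vert^2 .
 \label{eq:averaging}
\end{equation}

\section{Radial localization in all angular-momentum channels}
\label{sec:radial}

\subsection{Decay of the Green function}

The perturbation couples a shell to every channel, so we need a localization estimate that is summed over $m$.

\begin{lemma}
\label{lem:radial}
There is $\gamma>0$ such that, for $\operatorname{Re}z\in[-W_r-2,E_{\max}+2]$ and $0<\im z\leq2$,
\begin{equation}
 \im z\,\avg{\Vert1_{j'}R(z)1_j\Vert_\HS^2}_r\leq Cn_j\,\e^{-2\gamma|j-j'|}.
 \label{eq:radial}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:radial}. The lemma also shows that shells are plentiful. Integrating Eq.~\eqref{eq:radial} over $\operatorname{Re}z$ and letting $\im z\to0$, as in Ref.~\cite{Graf1994}, gives pure point spectrum for $H_0$ below $E_{\max}$. For $\gamma_0\leq\gamma$ it also gives
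\[
 \Bigl\langle\sum_{\psi:\,E\leq E_{\max}}\Vert1_{r_0}\psi\Vert^2\int\e^{\gamma_0|r-r_0|}|u|^2\dd r\Bigr\rangle_r\leq CS_0 .
\]
Eigenfunctions that violate the last condition in Eq.~\eqref{eq:shell} therefore have mean total weight at most $CS_0/A$ in ring $r_0$. On the other hand, for large $E_{\max}$, each channel with $\kappa S_0\leq|m|\leq(\kappa+1)S_0$ places weight at least $1/2$ in that ring below $E_{\max}$. This follows from Markov's inequality for a trial function of bounded energy supported in the ring. For $\gamma_0\leq\gamma$ and large $E_{\max}$ and $A$, the mean number of shells is thus at least $cS_0$.

\subsection{Regular energies}

Perturbation theory fails near a resonance with the band edge of a nearby radial mode. To measure such resonances, set $\eta_k=2^k\eta$ and $R_k=R(E+\ii\eta_k)$ for $0\leq k\leq\bar k$, where $\bar k$ is the largest integer with $\eta_{\bar k}\leq1$. Let $b$ be a cell of ring $j$, and let $b^*$ be its $2\ell_\perp$ neighborhood. Define
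\begin{align}
 X_{jk}&=\eta_k^{1/2}\Vert\e^{\gamma|r-j|/2}R_k1_b\Vert_\HS+\Vert1_{b^*}R_k1_b\Vert_\HS,
 \label{eq:X}\\
 \mathcal K(E)&=\sum_{j\geq0}\sum_{k=0}^{\bar k}\frac{X_{jk}^{1/2}}{w_j^2(k+1)^2}.
\end{align}
By rotational symmetry, the choice of $b$ within the ring is irrelevant. We call a shell \emph{$K$-regular} if $\mathcal K(E)\leq K$. This is a property of $V_r$ alone, and it implies
\begin{equation}
 X_{jk}\leq K^2w_j^4(k+1)^4 .
 \label{eq:regular}
\end{equation}

\begin{lemma}
\label{lem:typical}
The mean number of shells at radius $r_0$ that are not $K$-regular is at most $CS_0/K$, with $C$ independent of $K$.
\end{lemma}

The proof is in Appendix~\ref{app:typical}.

\section{Survival of inner shells}
\label{sec:inner}

\subsection{First-order correction and remainder}

For a random vector $\Phi$, write $\Vert\Phi\Vert_\rms=\avg{\Vert\Phi\Vert^2}^{1/2}$.

\begin{theorem}
\label{thm:inner}
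Let $\psi$ be a $K$-regular shell, let $\lambda\leq1$, and put $\Phi_1=-\varepsilon R(E+\ii\eta)V_\perp\psi$. Then
\begin{equation}
 \Vert\Phi_1\Vert_\rms\leq C\lambda^{1/2},\qquad
 \Vert\Psi-\psi-\Phi_1\Vert_\rms\leq C\lambda .
 \label{eq:firstorder}
\end{equation}
Consequently $\avg{\mathcal P(S_0)}\geq1-C\lambda$.
\end{theorem}

The last statement follows from Eq.~\eqref{eq:firstorder}. The function $h(s)=s^2/(s^2+\eta^2)$ satisfies $h(s+s')\leq2h(s)+2h(s')$. Hence Eq.~\eqref{eq:survival} gives
\[
 1-\mathcal P(S_0)\leq4\int h(E'-E)\,\dd\mu(E')=4\Vert\Psi-\psi\Vert^2 .
\]
The rest of this section proves Eq.~\eqref{eq:firstorder}.

\subsection{One scattering event}

Let $|f|_p$ be the $\ell^p$ norm of the sequence $\Vert1_bf\Vert$, so that $|f|_2=\Vert f\Vert$. Let $\rho_k(b',b)=\Vert1_{b'}R_k1_b\Vert_\HS$, which is symmetric because $H_0$ is real. The symbol $\lesssim$ denotes an inequality up to a factor $[C(|q|+k+2)]^{C(|q|+1)}$, where $q$ is the power of the weight.

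\begin{lemma}
\label{lem:weighted}
Suppose that Eq.~\eqref{eq:regular} holds. For all real $q$,
\begin{equation}
 \Vert w^q\rho_k(\cdot,b)\Vert_{\ell^2}\lesssim\eta_k^{-1/2}w_b^{q+4},\qquad
 \Vert w^q\rho_k(\cdot,b)\Vert_{\ell^4}\lesssim\eta_k^{-1/4}w_b^{q+6}.
 \label{eq:columns}
\end{equation}
For $q\geq0$ and $p=2,4,\infty$,
\begin{equation}
 |w^qR_kf|_p\lesssim\eta_k^{-1/2-1/p}\,\Vert w^{q+5}f\Vert .
 \label{eq:operator}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:weighted}.

Each Born term is a sum of multiple Wiener integrals $I(F)$, with kernels $F(x;Y)$, $Y=(y_1,\dots,y_n)$, that need not be symmetric. They satisfy $\Vert I(F)\Vert_\rms^2\leq n!\Vert F\Vert^2$ and the product formula~\cite{Janson1997}
\begin{equation}
 V_\perp I(F)=I(\mathsf cF)+\sum_{i=1}^nI(\mathsf d_iF).
 \label{eq:product}
\end{equation}
Here $\mathsf cF=\varphi_y(x)F(x;Y)$ has one new variable $y$, and $\mathsf d_iF=\int\varphi_{y_i}(x)F\,\dd y_i$. Let $\chi_i$ be the indicator of $d(x,y_i)\leq\ell_\perp$. We measure kernels by
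\begin{equation}
 \Vert F\Vert_{q,k}=\Vert w^qF\Vert
 +\eta_k^{-1/4}\Bigl(\int|w^qF(\cdot;Y)|_4^2\,\dd Y\Bigr)^{1/2}
 +\eta_k^{-1/2}\max_i\Vert w^q\chi_iF\Vert,
 \label{eq:norm}
\end{equation}
with $w$ acting on $x$. This norm is nonincreasing in $k$. Its last term controls returns to earlier scatterers. We claim that, for $q\geq0$,
\begin{equation}
 \Vert R_k\mathsf cF\Vert_{q,k}+\Vert R_k\mathsf d_iF\Vert_{q,k}
 \lesssim\eta_k^{-1/2}\Vert F\Vert_{q+6,k}.
 \label{eq:step}
\end{equation}

For $\mathsf d_i$, the Cauchy--Schwarz inequality gives
\[
 \Vert w^{q+5}\mathsf d_iF\Vert\leq C\Vert w^{q+5}\chi_iF\Vert\leq C\eta_k^{1/2}\Vert F\Vert_{q+6,k}.
\]
Apply Eq.~\eqref{eq:operator} at fixed $Y$, with $p=2$, $4$, and $\infty$ for the three terms of Eq.~\eqref{eq:norm}. Each term is $\lesssim\eta_k^{-1/2}\Vert F\Vert_{q+6,k}$.

For $\mathsf c$, put $F_b=\Vert1_bF(\cdot;Y)\Vert$. The function $\varphi_yF$ occupies a bounded number of cells, so
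\[
 \int|w^qR_k\varphi_yF|_p^2\,\dd y\leq C\sum_b\Vert w^q\rho_k(\cdot,b)\Vert_{\ell^p}^2F_b^2 .
\]
Equation~\eqref{eq:columns} then bounds the first two terms of Eq.~\eqref{eq:norm}. When $i$ labels the new variable $y$, the third term involves only the blocks $1_{b^*}R_k1_b$, which are bounded by Eq.~\eqref{eq:regular}. When $i$ labels an old variable, let $b'$ range over the boundedly many cells within $\ell_\perp$ of $y_i$. Then
\begin{align*}
 \int\Vert w^q\chi_iR_k\varphi_yF\Vert^2\dd y
 &\leq C\sum_{b'}w_{b'}^{2q}\sum_b\rho_k(b',b)^2F_b^2\\
 &\leq C\sum_{b'}w_{b'}^{2q}\Vert w^{-q-6}\rho_k(\cdot,b')\Vert_{\ell^4}^2\,|w^{q+6}F|_4^2
 \lesssim\eta_k^{-1/2}|w^{q+6}F|_4^2 .
\end{align*}
The integral of this expression over $Y$ is $\lesssim\Vert F\Vert_{q+6,k}^2$. This proves Eq.~\eqref{eq:step}.

\subsection{Born series with increasing damping}

Set $k_n=\min\{(n-1)^2,\bar k\}$, and let $\bar n$ be the first $n\geq2$ with $k_n=\bar k$. Define
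\begin{equation}
 \Phi_0=\psi,\qquad \Phi_n=-\varepsilon R_{k_n}V_\perp\Phi_{n-1}\quad(1\leq n\leq\bar n).
\end{equation}
Since $\psi=-\ii\eta R_0\psi$, Eqs.~\eqref{eq:shell} and \eqref{eq:operator} give $\Vert\psi\Vert_{q,0}\lesssim1$. By Eq.~\eqref{eq:product}, $\Phi_n$ is a sum of at most $n!$ Wiener integrals of order at most $n$. Apply Eq.~\eqref{eq:step} to each kernel $n$ times, with $q\leq6n$ and $k\leq n^2$. The result is
\begin{equation}
 \Vert\Phi_n\Vert_\rms\leq(Cn)^{Cn^2}\lambda^{n/2}\prod_{l=1}^n2^{-k_l/2}.
 \label{eq:born}
\end{equation}
For $n=1$ this is the first bound in Eq.~\eqref{eq:firstorder}.

Let $z=E+\ii\eta$. Summing the identities $(H_0-E)\Phi_n=\ii\eta_{k_n}\Phi_n-\varepsilon V_\perp\Phi_{n-1}$ gives
\[
 (H-z)\sum_{n=1}^{\bar n}\Phi_n=-\varepsilon V_\perp\psi
 +\ii\sum_{n=2}^{\bar n}(\eta_{k_n}-\eta)\Phi_n+\varepsilon V_\perp\Phi_{\bar n}.
\]
Also $\Psi-\psi=-\varepsilon(H-z)^{-1}V_\perp\psi$ and $\Vert(H-z)^{-1}\Vert\leq1/\eta$. Therefore
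\begin{equation}
 \Vert\Psi-\psi-\Phi_1\Vert\leq\sum_{n=2}^{\bar n}2^{k_n}\Vert\Phi_n\Vert+\eta^{-1}\Vert V_\perp\Phi_{\bar n}\Vert .
\end{equation}
Because $\Phi_{\bar n}$ has degree at most $\bar n$ in the noise, $\Vert V_\perp\Phi_{\bar n}\Vert_\rms\leq C\sqrt{\bar n}\,\Vert\Phi_{\bar n}\Vert_\rms$. Moreover $\eta^{-1}<2^{\bar k+1}$. Equation~\eqref{eq:born} now yields
\[
 \Vert\Psi-\psi-\Phi_1\Vert_\rms\leq\lambda\sum_{n\geq2}(Cn)^{Cn^2}\,
 2^{[(n-1)^2-\sum_{l<n}(l-1)^2]/2}.
\]
The exponent of $2$ behaves as $-n^3/6$, so the series converges. This completes the proof of Theorem~\ref{thm:inner}.

\section{Dissolution of outer shells}
\label{sec:outer}

\subsection{Statement and choice of scales}

The converse bound uses neither randomness of $V_r$ nor regularity of $E$.

\begin{theorem}
\label{thm:outer}
Let $V_r$ be any radial potential with $|V_r|\leq W_r/2$. Put $\nu=1/(2a\gamma_0)$ and $p=1/(16+4\nu)$. For every shell and every $0<T\leq S_0$,
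\begin{equation}
 \avg{\mathcal P(T)}\leq C(\varepsilon^2T)^{-p}.
\end{equation}
\end{theorem}

We may assume that $\varepsilon^2T$ is large. Define
\begin{equation}
\begin{gathered}
 \delta=(\varepsilon^2T)^{-1/(8+2\nu)},\qquad
 N=\lceil\lambda\delta^{6+2\nu}\rceil,\qquad \ell=S_0/N,\\
 \tau=\delta^2\ell,\qquad D=\gamma_0^{-1}\ln(1/\delta).
\end{gathered}
\end{equation}
Then $N\geq\delta^{-2}$, $\ell\asymp\varepsilon^{-2}\delta^{-6-2\nu}$, and $1\leq\tau\leq T$. By monotonicity it suffices to prove $\avg{\mathcal P(\tau)}\leq C\delta^{1/2}$.

Divide the plane into $N$ equal angular sectors. Let $Q_l$ be the part of sector $l$ with $|r-r_0|\leq D$. We have $\e^{D/a}=\delta^{-2\nu}$ and $S_0\geq\delta^{-8-2\nu}$. Thus $r_0-D\geq1$, every side of $Q_l$ is longer than one, and the area is $|Q_l|\asymp\ell\delta^{-2\nu}$. The energy scale $\sigma=\varepsilon|Q_l|^{-1/2}$ therefore satisfies
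\begin{equation}
 \sigma\tau\asymp1/\delta .
 \label{eq:sigma}
\end{equation}

A Gaussian potential takes arbitrarily large values on the infinite plane. The next lemma, proved in Appendix~\ref{app:rare}, shows that the wave does not accumulate where this happens.

\begin{lemma}
\label{lem:rare}
Let each $Z_b\geq0$ depend only on the noise within a fixed distance of the cell $b$, and suppose that $\avg{\exp(cZ_b^2)}\leq C$. For any normalized state $\phi$ that is independent of the noise,
\begin{equation}
 \Bigl\langle\sum_bZ_b^2\Vert1_b\e^{-\ii tH}\phi\Vert^2\Bigr\rangle\leq C\ln(2+|t|).
\end{equation}
\end{lemma}

Take $Z_b=\sup_b|V_\perp|$ and use conservation of energy. If $\phi$ is bounded in the Sobolev space $H^1$, we obtain
\begin{equation}
 \avg{\Vert\e^{-\ii tH}\phi\Vert_{H^1}^2}\leq C\bigl[1+\varepsilon\sqrt{\ln(2+|t|)}\,\bigr].
 \label{eq:kinetic}
\end{equation}

\subsection{Stretching the angular coordinate}

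We first show that the sign of the shell can be reversed in any chosen sectors at little cost. Fix signs $s_l=\pm1$. In a sector with $s_l=1$, put $f(\theta)=0$. In a sector with $s_l=-1$, let $mf(\theta)$ rise linearly from $0$ to $\pi$ over the first fraction $\delta/2$ of the sector, stay constant, and return to $0$ over the last fraction $\delta/2$. Then
\begin{equation}
 |f'|\leq\beta=\frac1{\kappa\ell\delta},\qquad \beta\tau=\delta/\kappa .
\end{equation}
The map $\Theta(r,\theta)=(r,\theta+f(\theta))$ has Jacobian $\mathcal J=1+f'$. It changes all lengths and areas by factors $1+O(\beta)$, uniformly over the plane. Write $Jv=v\circ\Theta$, so that $J\psi=\e^{\ii mf}\psi$.

Define a new white noise by
\[
 \int g\,\dd\widetilde B=\int(\mathcal J^{-1/2}g)\circ\Theta^{-1}\,\dd B .
\]
The corresponding potential $\widetilde V_\perp$ and Hamiltonian $\widetilde H$ have the same laws as $V_\perp$ and $H$. The field $V'=(\widetilde V_\perp/\mathcal J)\circ\Theta^{-1}-V_\perp$ is a white-noise integral. Its kernel has range at most $2\ell_\perp$ and size $O(\beta)$, because $\varphi$ is Lipschitz. Hence $Z_b=\beta^{-1}\Vert V'\Vert_{L^4(b)}$ has Gaussian tails and satisfies the hypotheses of Lemma~\ref{lem:rare}.

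Let $\mathsf h$ and $\widetilde{\mathsf h}$ be the quadratic forms of $H$ and $\widetilde H$. The map $\Theta$ preserves $V_r$. A change of variables, followed by the H\"older and Sobolev inequalities on each cell, gives
\begin{equation}
 |\widetilde{\mathsf h}(Jv,J\phi)-\mathsf h(v,\phi)|
 \leq C\beta\Vert v\Vert_{H^1}
 \Bigl[\Vert\phi\Vert_{H^1}+\varepsilon\Bigl(\sum_bZ_b^2\Vert1_b\phi\Vert^2\Bigr)^{1/2}\Bigr].
 \label{eq:forms}
\end{equation}

We compare the amplitudes $\mathcal A(t)=(\psi,\e^{-\ii tH}\psi)$ and $\widetilde{\mathcal A}(t)=(J\psi,\e^{-\ii t\widetilde H}J\psi)$. For $0\leq s\leq t$, put $\phi=\e^{-\ii sH}\psi$ and $Jv=\e^{\ii(t-s)\widetilde H}J\psi$. The overlap $(Jv,J\phi)$ equals $\widetilde{\mathcal A}(t)$ at $s=0$ and $\mathcal A(t)+O(\beta)$ at $s=t$. Its derivative is
\[
 \ii\widetilde{\mathsf h}(Jv,J\phi)-\ii(Jv,JH\phi)
 =\ii\bigl[\widetilde{\mathsf h}(Jv,J\phi)-\mathsf h(v,\phi)\bigr]+O(\beta\Vert H\psi\Vert).
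\]
Both $\psi$ and $J\psi$ are bounded in $H^1$, and $\Vert H\psi\Vert_\rms\leq C$. Lemma~\ref{lem:rare} and Eqs.~\eqref{eq:kinetic} and \eqref{eq:forms} therefore give
\begin{equation}
 \bigl\langle|\mathcal A(t)-\widetilde{\mathcal A}(t)|\bigr\rangle
 \leq C\beta(1+t)\bigl[1+\varepsilon^2\ln(2+t)\bigr].
 \label{eq:stretch}
\end{equation}
We have $\varepsilon^2\ln(2+\tau)\leq C\ln(1/\delta)$. The average of Eq.~\eqref{eq:stretch} with weight $\tau^{-1}\e^{-t/\tau}$ is thus at most $C\delta\ln(1/\delta)$.

Now let $\psi_l=1_{Q_l}\psi$, so that $\Vert\psi_l\Vert^2\leq1/N$. Equation~\eqref{eq:shell} gives $\Vert J\psi-\sum_ls_l\psi_l\Vert^2\leq(4+A)\delta$. For each choice of signs, $\widetilde H$ has the law of $H$. Hence
\[
 \bigl\langle|\widetilde{\mathcal A}|^2\bigr\rangle
 \leq\Bigl\langle\Bigl|\sum_{l,l'}s_ls_{l'}\mathcal M_{ll'}\Bigr|^2\Bigr\rangle+C\delta^{1/2},
 \qquad \mathcal M_{ll'}=(\psi_l,\e^{-\ii tH}\psi_{l'}).
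\]
Bessel's inequality gives $\sum_{l,l'}|\mathcal M_{ll'}|^2\leq1/N$. Averaging over independent uniform signs bounds the first term by $\avg{|\mathcal B|^2}+2/N$, where $\mathcal B(t)=\sum_l\mathcal M_{ll}$. We conclude that
\begin{equation}
 \avg{\mathcal P(\tau)}\leq\frac1\tau\int_0^\infty\e^{-t/\tau}\avg{|\mathcal B(t)|^2}\dd t+C\delta^{1/2}.
 \label{eq:incoherent}
\end{equation}

\subsection{Spectral averaging in each sector}

The variables $\zeta_l=|Q_l|^{-1/2}\int_{Q_l}\dd B$ are independent standard Gaussians, and they are independent of the orthogonal part of the noise. They enter $H$ as $\sum_l\zeta_lU_l$, where $U_l=\sigma\int_{Q_l}\varphi_y\,\dd y\geq0$. The assumptions on $\varphi$ give
\begin{equation}
 U_l\geq c\sigma\ \text{ on }Q_l,\qquad \sum_lU_l\leq C\sigma .
\end{equation}

Let $\avg{\cdot}_l$ denote the average over $\zeta_l$ alone. Put $\mathcal A_l=N\mathcal M_{ll}$, so that $\mathcal B=N^{-1}\sum_l\mathcal A_l$ and $|\mathcal A_l|\leq1$. By Eq.~\eqref{eq:averaging}, the $\zeta_l$ average of the spectral measure of $\sqrt N\psi_l$ has density at most $C/\sigma$. Plancherel's identity then gives
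\begin{equation}
 \int_0^\infty|\avg{\mathcal A_l(t)}_l|^2\dd t\leq C/\sigma .
 \label{eq:plancherel}
\end{equation}
Duhamel's formula and the inequality $\sum_l|(g,U_lg')|\leq C\sigma\Vert g\Vert\Vert g'\Vert$ give
\[
 \sum_l|\partial\mathcal B/\partial\zeta_l|\leq C\sigma t .
\]
We also use the one-dimensional Gaussian Poincar\'e inequality in $L^1$~\cite{Pisier1986}, which states that $\avg{|\mathcal B-\avg{\mathcal B}_l|}_l\leq C\avg{|\partial\mathcal B/\partial\zeta_l|}_l$. Write $|\mathcal B|^2=N^{-1}\sum_l\overline{\mathcal B}\mathcal A_l$, and replace $\mathcal B$ by $\avg{\mathcal B}_l$ in the $l$th term. This yields
\begin{equation}
 \avg{|\mathcal B|^2}\leq\frac{C\sigma t}N+\frac1N\sum_l\bigl\langle|\avg{\mathcal A_l}_l|\bigr\rangle .
\end{equation}
By Eqs.~\eqref{eq:sigma} and \eqref{eq:plancherel}, the integral term in Eq.~\eqref{eq:incoherent} is at most $C\sigma\tau/N+C(\sigma\tau)^{-1/2}\leq C\delta^{1/2}$. This completes the proof of Theorem~\ref{thm:outer}.

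\section{Crossover law of the unprojected model}
\label{sec:law}

\subsection{Location and width of the crossover}

Write $r_0=2a\ln(1/\varepsilon)+s$, so that $\lambda\asymp\e^{s/a}$. Theorems~\ref{thm:inner} and \ref{thm:outer} give
\begin{align}
 \avg{\mathcal P(S_0)}&\geq1-C\e^{s/a}&&\text{for every $K$-regular shell},\\
 \avg{\mathcal P(S_0)}&\leq C\e^{-ps/a}&&\text{for every shell}.
\end{align}
Given a tolerance $\alpha>0$, choose $K$ so that the mean number of irregular shells in Lemma~\ref{lem:typical} is at most $\alpha S_0$. There is then a distance $s_\alpha$, independent of $\varepsilon$, with the following property. For $s\leq-s_\alpha$, all remaining shells have $\avg{\mathcal P}\geq1-\alpha$. For $s\geq s_\alpha$, all shells have $\avg{\mathcal P}\leq\alpha$. For any survival threshold, the crossover therefore lies at
\begin{equation}
 r_*=2a\ln\frac1\varepsilon+O(1).
\end{equation}

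Both regimes also have a stationary description. Inside $r_*$, the angular probability density of $\Psi$ differs from the uniform density by $O(\lambda^{1/2})$ in mean $L^1$ norm. Outside $r_*$, Eq.~\eqref{eq:survival} shows that every normalized eigenstate $\phi$ of $H$ has $|(\phi,\psi)|^4\leq\mathcal P$. With high probability, no eigenstate then resembles the shell. Theorem~\ref{thm:outer} further shows that the lifetime of an outer shell is $O(\varepsilon^{-2})$, however large its radius.

\subsection{Why the projection need not become exact}

Let $\psi'$ be a normalized eigenfunction of $H_0$ that is orthogonal to $\psi$ and has energy $E'$. Theorem~\ref{thm:inner} gives the weight transferred to it:
\begin{equation}
 \avg{|(\psi',\Psi)|^2}=\frac{\lambda\,\mathcal F(\psi',\psi)}{1+S_0^2(E'-E)^2}+O(\lambda^{3/2}),
 \qquad
 \mathcal F=S_0\int|(\psi',\varphi_y\psi)|^2\dd y .
 \label{eq:golden}
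\end{equation}
The form factor $\mathcal F$ does not involve $\varepsilon$. The choice $\psi'=\overline\psi$ describes backscattering. In the narrow-shell approximation of Ref.~\cite{Shima2026}, $\lambda\mathcal F$ then reduces to $(2k_\theta^2/\pi^2)L/\xi_\theta$, where $k_\theta=m/S_0$, $L=2\pi S_0$, and $\xi_\theta$ is the Born localization length of the ring. This recovers the scaling variable of that work.

Now suppose that a second radial mode is open at the same energy and is coupled to the shell. Precisely, suppose that there is a shell $\psi'$ with angular momentum $m'$ such that
\begin{equation}
 |E'-E|\leq C\eta,\qquad \bigl||m'|-|m|\bigr|\geq cS_0,\qquad \mathcal F(\psi',\psi)\geq c .
 \label{eq:open}
\end{equation}
For small fixed $\lambda$, Eq.~\eqref{eq:golden} puts a weight of at least $c'\lambda$ into the harmonic $m'$, with $c'>0$ independent of $\varepsilon$.

The projected ring behaves differently. There the same harmonic is detuned by $(m'^2-m^2)\int|u|^2S^{-2}\dd r$, whose modulus is bounded below. The dressed ring state has energy error at most $\eta$, and the projected potential is typically $O(\varepsilon\sqrt{\ln S_0})$ throughout the ring. Its weight in the harmonic $m'$ therefore vanishes as $\varepsilon\to0$ at fixed $\lambda$.

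Under Eq.~\eqref{eq:open}, the two models thus differ by a finite amount in the weak-disorder limit. A gap in the radial spectrum does not prevent this, since a change of angular momentum can bridge it. The discrepancy is numerically small when the radial overlaps in $\mathcal F$ are small, which is consistent with the small leakage found at strong radial disorder in Ref.~\cite{Shima2026}.

\section{Relation to earlier weak-disorder theory}
\label{sec:comparison}

The ensemble, the notion of shell breaking, and the prediction of the logarithmic law are due to Shima~\cite{Shima2026}. The present work proves the law for the unprojected operator, bounds the width of the crossover, and includes the other radial channels in the leading correction. For a strictly one-dimensional chain, the regime of fixed $\varepsilon^2L$ was analyzed by Kritchevski, Valk\'o, and Vir\'ag~\cite{KVV2012}.

Theorem~\ref{thm:inner} is related to frequency-concentration estimates in flat space~\cite{SSW2002,BDH2025}, which reach times $\varepsilon^{-2+o(1)}$. A loss that grows as $\varepsilon\to0$ would here leave the width of the crossover unbounded. Kinetic limits for flat disordered media were derived by Spohn~\cite{Spohn1977} and by Erd\H{o}s and Yau~\cite{ErdosYau2000}. Our increasing damping is a resolvent analog of their partial time integration. The Fock-space treatment of Gaussian potentials is developed in Ref.~\cite{DuerinckxShirley2021}. In the present problem, the unperturbed operator is itself random and the volume grows exponentially. The weighted norm in Eq.~\eqref{eq:norm} is designed for these two features.

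In Theorem~\ref{thm:outer}, averaging over one Gaussian coordinate follows Fischer, Hupfer, Leschke, and M\"uller~\cite{FHLM1997}. That device controls a wave packet in one sector. The stretching argument extends the control to a state that is coherent around the entire circle. It needs no bound on angular propagation, which on the hyperbolic plane can take short cuts through the interior.

\section{Discussion}
\label{sec:discussion}

Our criterion is survival of the shell, whereas Ref.~\cite{Shima2026} uses the participation ratio of eigenstates of the projected ring. Equation~\eqref{eq:golden} shows that backscattering, which drives localization in that ring, sets in at the same radius. Theorem~\ref{thm:outer}, however, uses the forward-scattering component of the disorder. It does not prove that the fragments of an outer shell are exponentially localized in angle. Nor do our results decide the spectral type of $H$ or address the transition studied in Ref.~\cite{Altland2026}.

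The proofs use Gaussian angular disorder and an arc wave number bounded away from zero. They do not cover shells of fixed $m$, which lie at a band edge of their ring and are expected to break at a smaller radius. We have not evaluated the constants, and the exponent $p$ is not expected to be optimal. The condition in Eq.~\eqref{eq:open} is needed only for the comparison with the projection and plays no role in the crossover law.

\section{Conclusion}
\label{sec:conclusion}

We have proved that shells of a radial random potential on the hyperbolic plane break at $2a\ln(1/\varepsilon)+O(1)$ under the full two-dimensional dynamics. Typical shells inside this radius survive a revolution, and all shells outside it dissolve. The result holds at every strength of the radial disorder and requires neither narrow shells nor isolated radial modes. The single-mode projection thus predicts the correct radius, although it misses a finite transfer of weight whenever another coupled radial mode is open.

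\appendix

\section{Proof of Lemma~\ref{lem:radial}}
\label{app:radial}

\emph{One channel.} The radial equation is
\[
 -u''+\Bigl[V_r+\frac1{4a^2}+\frac{m^2-1/4}{S^2}\Bigr]u=zu .
\]
First omit the last term in brackets and take $z$ real, in a compact interval. By Theorem~2.1 and Lemma~3.1 of Ref.~\cite{HSS2010}, there are $s\in(0,1]$ and $c>0$ such that the forward and backward transfer matrices over $n$ cells obey $\avg{\Vert\mathcal T_nv\Vert^{-s}}_r\leq\e^{-cn}$. This holds uniformly in the energy and in real unit vectors $v$, for all large $n$.

Fix $n$ for which this bound is at most $1/4$. For complex unit vectors it is then at most $\sqrt2/4$, as one sees from their real and imaginary parts. By continuity it stays below $1/2$ when the potential is changed by any complex function of modulus at most some $\epsilon_0>0$. This covers the actual radial equation when $\im z\leq\epsilon_0/2$ and $r\geq r_m=a\ln(1+|m|)+C$.

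Let $u_+$ be the solution that is square integrable at infinity. For integers $r_m\leq i\leq j'$, put $\varrho=\Vert1_{j'}u_+\Vert/\Vert1_iu_+\Vert$. This ratio depends only on $\omega_i,\omega_{i+1},\dots$. On rings beyond $r_m$, the $L^2$ norm of a solution is comparable to the norm of its Cauchy data. Iterating backward from $j'$ over independent blocks gives $\avg{\varrho^s}_r\leq C\e^{-c(j'-i)}$.

Let $v$ be a fixed vector supported in ring $l$. Applying Eq.~\eqref{eq:averaging} to $\omega_l$ alone shows that
\begin{equation}
 \text{the $\omega_l$ average of }\ \im z\,\Vert R(z)v\Vert^2=\im(v,R(z)v)\ \text{ is at most }C\Vert v\Vert^2 .
 \label{eq:wegner}
\end{equation}
If $v$ lies in channel $m$ and $l<i$, the radial part of $R(z)v$ is a multiple of $u_+$ for $r\geq i$. Hence $\Vert1_{j'}R(z)v\Vert\leq\min(1,\varrho)\Vert R(z)v\Vert$. Since $\varrho$ is independent of $\omega_l$ and $\min(1,\varrho)^2\leq\varrho^s$,
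\begin{equation}
 \im z\,\avg{\Vert1_{j'}R(z)v\Vert^2}_r\leq C\e^{-c(j'-i)}\Vert v\Vert^2 .
 \label{eq:channel}
\end{equation}
For $\im z>\epsilon_0/2$, the same bound follows from the Combes--Thomas estimate~\cite{CombesThomas1973}.

\emph{Sum over channels.} By symmetry of the kernel, we may assume $h=j'-j\geq0$. Let $G=(-\Delta+c_0)^{-1}$ with $c_0$ large. Its kernel has a logarithmic singularity and decays exponentially, at a rate that increases without bound with $c_0$. The operators $Y_l=1_lG1_j$ therefore obey $\Vert Y_l\Vert_\HS\leq Cn_j^{1/2}\e^{-|l-j|}$, and $\Vert G(\cdot,x)-G(\cdot,x')\Vert^2\leq Cd(x,x')$.

Let $\Pi$ project onto $|m|>m_1$. Rotation by an angle $\vartheta$ moves a point of ring $j$ by at most $Cn_j\vartheta$. For $|m|>m_1$, the mean of $|1-\e^{\ii m\vartheta}|^2$ over $0\leq\vartheta\leq2/m_1$ is at least one. It follows that
\begin{equation}
 \Vert\Pi Y_l\Vert_\HS^2\leq\Vert\Pi G1_j\Vert_\HS^2\leq Cn_j^2/m_1 .
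 \label{eq:highm}
\end{equation}

The resolvent identity reads
\[
 1_{j'}R(z)1_j=Y_{j'}+\sum_l(z+c_0-\omega_l)\,1_{j'}R(z)Y_l .
\]
We estimate each term in the norm $(\im z\avg{\Vert\cdot\Vert_\HS^2}_r)^{1/2}$. By Eq.~\eqref{eq:wegner}, the $l$th term is at most $Cn_j^{1/2}\e^{-|l-j|}$. This suffices for bounded $h$ and for $|l-j|\geq h/2$. For the other terms take $i=\lceil j+h/2\rceil$ and $m_1=cn_j\e^{h/2a}$, so that $r_m\leq i$ whenever $|m|\leq m_1$. Use Eq.~\eqref{eq:channel} in these channels, and Eqs.~\eqref{eq:wegner} and \eqref{eq:highm} in the rest. Each term is then at most $Cn_j^{1/2}(\e^{-ch}+\e^{-h/4a})$. There are at most $h+1$ such terms, and Eq.~\eqref{eq:radial} follows.

\section{Proof of Lemma~\ref{lem:typical}}
\label{app:typical}

\emph{An energy interval of length $\eta$ contains at most $C$ shells.} The bound $\Vert\nabla\psi\Vert\leq C$ and Eq.~\eqref{eq:shell} confine the shells to a compact set when $r_0$ is bounded. Orthonormality then gives the claim, so assume that $r_0$ is large.

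Put $v=S_0u/S$. We show that, after translation by $r_0$, the functions $u$ and $v$ lie in a fixed compact subset of $L^2(\mathbb R)$. They are locally bounded in $H^1$. Equation~\eqref{eq:shell} controls both tails of $u$ and the outer tail of $v$. For the inner tail of $v$, let $\chi$ be a smooth radial cutoff to $r<r_0-D$. The eigenvalue equation gives
\[
 \kappa^2\Vert\chi v\Vert^2\leq\Vert\nabla(\chi\psi)\Vert^2
 =(\chi\psi,(E-V_r)\chi\psi)+\Vert\chi'\psi\Vert^2\leq C\e^{-\gamma_0D}.
\]
Compactness follows, and Eq.~\eqref{eq:shell} also gives $\Vert v\Vert\geq c$.

Two shells satisfy $(m^2-m'^2)(v,v')=S_0^2(E-E')(u,u')$. If $|E-E'|\leq\eta$, then
\[
 \bigl||m|-|m'|\bigr|\,|(v,v')|\leq1/(2\kappa).
\]
Cover the compact set by finitely many small balls. Within one ball $|(v,v')|\geq c^2/2$, so only boundedly many values of $m$ occur. For each $m$, the functions $u$ are orthonormal and lie in a compact set, so their number is bounded as well.

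\emph{The mean of $\mathcal K$ is bounded.} Regard $X_{jk}$ as a function of $z$ by replacing $R_k$ with $R(z)$. Let $I=[-W_r-1,E_{\max}+1]$. We claim that
\begin{equation}
 \int_I\avg{X_{jk}(E+\ii\eta')^{1/2}}_r\dd E\leq C
 \quad\text{for }\eta_k/2\leq\eta'\leq3\eta_k/2 .
 \label{eq:meanX}
\end{equation}
For the first term of Eq.~\eqref{eq:X}, this follows from Lemma~\ref{lem:radial} and rotational symmetry. For the second, put $\widehat R=(H_0+c_0)^{-1}$ and write
\[
 R(z)=\widehat R+(z+c_0)\widehat R^2+(z+c_0)^2\widehat RR(z)\widehat R,
 \qquad \Vert\widehat R1_{b^*}\Vert_\HS\leq C .
\]
We use Lemma~3.1 of Ref.~\cite{AENSS2006}. For Hilbert--Schmidt operators $M_1$ and $M_2$, it bounds the measure of the set of $E$ with $\Vert M_1R(E+\ii\eta')M_2\Vert_\HS>t$ by $C\Vert M_1\Vert_\HS\Vert M_2\Vert_\HS/t$, uniformly in $\eta'$. Integration over $t$ proves Eq.~\eqref{eq:meanX}.

The function $X_{jk}$ is a norm of an analytic function of $z$, so $X_{jk}^{1/2}$ is subharmonic. Partition $[-W_r/2,E_{\max}]$ into intervals of length at most $\eta$, all but one of length exactly $\eta$. The mean-value inequality on disks of radius $\eta/2$ and Eq.~\eqref{eq:meanX} bound the averaged sum of the suprema of $X_{jk}^{1/2}$ over these intervals by $C/\eta$. Summing over $j$ and $k$ and using the first step gives
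\[
 \Bigl\langle\sum_{\rm shells}\mathcal K(E)\Bigr\rangle_r\leq CS_0 .
\]
Markov's inequality completes the proof.

\section{Proof of Lemma~\ref{lem:weighted}}
\label{app:weighted}

The first bound in Eq.~\eqref{eq:columns} follows from Eq.~\eqref{eq:regular}, because $w_{j'}/w_j$ and its inverse are at most $1+|j-j'|$.

For the second bound, write
\[
 R_k=R_{\bar k}+\sum_{l=k}^{\bar k-1}D_l,\qquad D_l=R_l-R_{l+1}=-\ii\eta_lR_lR_{l+1}.
\]
The product form gives $\Vert1_{b'}D_l1_b\Vert_\HS\leq C(l+1)^8w_b^4w_{b'}^4$. The difference form gives the weighted $\ell^2$ bound just proved, at scale $\eta_l$. Combining the two yields
\[
 \sum_{b'}w_{b'}^{4q}\Vert1_{b'}D_l1_b\Vert_\HS^4\lesssim(l+1)^{24}\,w_b^{4q+24}/\eta_l .
\]
The term $R_{\bar k}$ obeys the same estimate with $l=\bar k$, since $\eta_{\bar k}>1/2$ and the $\ell^2$ norm dominates the $\ell^4$ norm. Taking fourth roots and summing the geometrically decreasing factors $\eta_l^{-1/4}$ proves the second bound.

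Equation~\eqref{eq:operator} for $p=\infty$ follows from the Cauchy--Schwarz inequality and the first bound in Eq.~\eqref{eq:columns} with exponent $-q-4$.

For $p=2$, split the range of $R_k1_j$ at $|j'-j|=\Gamma(w_j+k)$, with $\Gamma$ a large constant. On the near part $w^q\lesssim w_j^q$, and we use $\Vert R_k\Vert\leq1/\eta_k$. On the far part we use the Hilbert--Schmidt norm and Eq.~\eqref{eq:regular}. The number of source cells is $n_j\leq C2^k\e^{w_j/a}/\eta_k$. For large $\Gamma$, half of the decay $\e^{-\gamma|j'-j|}$ cancels the factor $2^k\e^{w_j/a}$, and the other half absorbs the weight. Thus $\Vert w^qR_k1_j\Vert\lesssim w_j^{q+4}/\eta_k$. Summing over $j$ with the Cauchy--Schwarz inequality and $\sum_jw_j^{-2}\leq C$ gives the claim. Finally, $|f|_4^2\leq|f|_2|f|_\infty$ gives the case $p=4$.

\section{Proof of Lemma~\ref{lem:rare}}
\label{app:rare}

Take $t\geq0$; negative times are treated in the same way. Let $H_b$ be the Hamiltonian with the noise that determines $Z_b$ switched off. The difference $H-H_b$ is supported in a ball $b^+\supset b$ of fixed radius, and $Y_b=\Vert H-H_b\Vert$ has Gaussian tails. Put
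\[
 g_b(t)=\Vert1_{b^+}\e^{-\ii tH}\phi\Vert,\qquad
 g_b^0(t)=\Vert1_{b^+}\e^{-\ii tH_b}\phi\Vert .
\]
The function $g_b^0$ is independent of $(Y_b,Z_b)$, and $\sum_bg_b(t)^2\leq C$. Duhamel's formula in its two forms gives
\[
 g_b^0(t)\leq g_b(t)+Y_b\int_0^tg_b\,\dd s,\qquad
 g_b(t)\leq g_b^0(t)+Y_b\int_0^tg_b^0\,\dd s .
\]
Square the first inequality and average it on the event $Y_b\leq C$, which has probability at least $1/2$. Independence gives $\sum_b\avg{g_b^0(t)^2}\leq C(1+t)^2$. The second inequality and independence then give, for any $h>0$,
\[
 \sum_b\avg{Z_b^2\,1_{Z_b>h}\,g_b(t)^2}\leq C\e^{-ch^2}(1+t)^4 .
\]
Cells with $Z_b\leq h$ contribute at most $h^2$ to the sum in the lemma. The choice $h^2=C\ln(2+t)$ completes the proof.

\section*{Data availability}
This work is analytical, and no data were generated.

\end{document}
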